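\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bsig}{\boldsymbol{\sigma}}

\begin{document}

\title{The limits of single spin noise spectroscopy with spin polarized STM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the noise of a single spin $S$ can rise above the shot
noise of a spin polarized STM current. Let $\gamma$ be the rate at which the
current flips the spin, and $\kappa\gg\gamma$ the fastest rate available to a
Markovian environment. Optimized over all spin Hamiltonians, environments and
frequencies, the signal to noise ratio is of order
$(\kappa/\gamma)^{\lceil S\rceil-1}$ for a partially polarized tip and
$(\kappa/\gamma)^{2S-1}$ for a fully polarized one. We also relate the noise to
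the spin susceptibility to all orders in the ratio of exchange to direct
tunneling. For an unpolarized current we find the longest possible spin
relaxation time exactly.
\end{abstract}

\maketitle

\section{Introduction}

A tunnel current that reads a spin through the exchange interaction also flips
it. The visibility of a single spin in the current therefore depends on how long
the spin can keep its orientation while it is being read. Nussinov, Crommie and
Balatsky \cite{NCB} considered a magnetic atom on a non-magnetic surface under a
polarized tip. To lowest order in the exchange amplitude, they found that the
current noise contains a term proportional to the spin susceptibility
$\chi(\omega)$, plus a remainder that they did not evaluate. By adding the
relaxation rates due to the current and to the environment, they concluded that
the ratio $R$ of this term to the shot noise is at most of order unity.

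Here we treat the same junction for any spin $S$, any magnetic anisotropy or
field, and any Markovian environment. We express the remainder exactly through
the admittance, and we find how large $R$ can be. Let $p$ be the tip
polarization, $\gamma$ the current induced flip rate, and $\kappa$ a bound on the
transition rates of the environment. We prove that for $\kappa/\gamma\to\infty$
\begin{equation}
R_{\max}\asymp
\begin{cases}
(\kappa/\gamma)^{\lceil S\rceil-1}, & 0<p<1,\\
(\kappa/\gamma)^{2S-1}, & p=1.
\end{cases}
\label{law}
\end{equation}
Here $\lceil S\rceil$ is $S$ rounded up to an integer, and $\asymp$ denotes upper
and lower bounds with constants independent of $\kappa/\gamma$. A ceiling of
order unity thus exists only for $S\le1$, and only for $S=1/2$ if the tip is
fully polarized. For $p<1$ our upper bound is explicit at every $\kappa$, and its
leading coefficient becomes exact at weak polarization.

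Earlier limits on $R$ for this junction concern two levels. Bulaevskii,
Hru\v{s}ka and Ortiz \cite{BHO} found for $S=1/2$ that the Larmor peak obeys the
Korotkov--Averin bound $R\le4$ \cite{KA,SMM}, and that a strong environment
suppresses it. For larger spins, telegraph noise and current driven climbing of
an anisotropy barrier are well known, and have been computed for particular
crystal fields \cite{Delgado,Khaj,Hubner}. Lifetimes that grow as a power of a
recovery rate are also familiar from autonomous error correction
\cite{Lebreuilly,Shtanko}. Ref.~\cite{Shtanko} includes a converse bound for
stabilizer codes with a specified decoder. The mechanism that produces a large
$R$ is therefore not new. Our contribution is the matching limit, which no
Hamiltonian and no Markovian environment can exceed. General conditions for
relaxation at a rate independent of the Hamiltonian were recently given in
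Ref.~\cite{WMT}. We optimize over the added dissipation as well, and for $p=0$ we
obtain the optimum itself.

The article is organized as follows. In Section~\ref{noise} we define the model
and derive the relation between noise and susceptibility. In Section~\ref{flip}
we find the smallest rate at which tunneling can empty a subspace of spin states.
In Section~\ref{back} we turn this rate into limits on the relaxation time and on
$\chi(\omega)$. In Section~\ref{SN} we show that the limits are reached and
evaluate the signal to noise ratio.

\section{How to extract the spin susceptibility from the noise}
\label{noise}

As in Ref.~\cite{NCB}, an electron passes from the tip to the surface with
amplitude $t_0+t_1\bS\cdot\bsig$, where $t_0$ and $t_1$ are real. We set
$\hbar=1$ and $g=t_1/t_0$. We make no expansion in $g$, and take $0<|g|<1/S$ so
that no spin state blocks the current. The surface is unpolarized. The tip has
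densities of states proportional to $1\pm p$ for spin along $\pm z$, with
$0\le p\le1$.

We work at low barrier transparency and above the Kondo temperature. The bias
$eV$ is large compared with the temperature, the frequency, and the splittings
and widths of the spin levels. In this standard regime tunneling events are
instantaneous. The golden rule gives their action on the spin density matrix,
\begin{equation}
\cJ\rho=\Gamma\sum_{\alpha,\alpha'=\pm}\frac{1+\alpha p}{2}\,
(\delta_{\alpha'\alpha}+g\,\bS\cdot\bsig_{\alpha'\alpha})\,\rho\,
(\delta_{\alpha'\alpha}+g\,\bS\cdot\bsig_{\alpha'\alpha})^\dagger ,
\end{equation}
where $\Gamma\propto t_0^2V$. Write
$\cD[K]\rho=K\rho K^\dagger-\frac12\{K^\dagger K,\rho\}$. Carrying out the sum, we
find
\begin{align}
\cJ\rho&=\tfrac12\{\hat\Gamma,\rho\}+\cL_t\rho,\label{split}\\
\hat\Gamma&=\Gamma[1+g^2S(S+1)]+\lambda S_z,
\qquad \lambda=\Gamma p\,g(2-g),\\
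\cL_t&=\gamma\Big(\cD[S_z]+\frac{1+p}{2}\cD[S_+]+\frac{1-p}{2}\cD[S_-]\Big),
\qquad\gamma=g^2\Gamma .
\end{align}
The mean current is $I=e\langle\hat\Gamma\rangle$. The generator $\cL_t$ is the
backaction, including the spin transfer torque, and $\gamma$ is the rate called
$1/\tau_s$ in Ref.~\cite{NCB}.

The spin evolves according to $\dot\rho=\cL\rho$, with
\begin{equation}
\cL=\cL_t+\cL_0+\sum_a\cD[K_a],\qquad
\cL_0(1)=0,\qquad \sum_aK_a^\dagger K_a\le\kappa .
\label{model}
\end{equation}
Here $\cL_0$ is any Lindblad generator that annihilates the identity, and its size
is unrestricted. It contains the spin Hamiltonian, including the exchange field
of the tip, and any pure dephasing. The $K_a$ are arbitrary operators, and we do
not assume detailed balance. Every Lindblad environment is of this form, with
$\kappa$ no larger than its fastest total jump rate. Slow degrees of freedom with
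their own memory, such as a nuclear spin, are outside the model. We write
$r=\kappa/\gamma$.

Section~\ref{back} will show that the spin relaxes to a unique steady state
$\rho$. Its relaxation time $T^*$ is the inverse of the smallest decay rate among
the other modes of $\cL$. Following Ref.~\cite{NCB}, we use the word
susceptibility for the spectrum of spin fluctuations,
\begin{equation}
\chi(\omega)=2\int_0^\infty\! dt\,\cos(\omega t)\,C(t),\qquad
C(t)=\tfrac12\Tr\big(\rho\,\{e^{\cL^\dagger t}\delta S_z,\delta S_z\}\big),
\end{equation}
where $\delta S_z=S_z-\langle S_z\rangle$.

The noise $S_I(\omega)=2\int dt\,e^{i\omega t}\langle\delta I(t)\delta I(0)\rangle$
of a current of quantum jumps is \cite{Landi}
\begin{equation}
S_I(\omega)=2eI+4e^2\int_0^\infty\! dt\,\cos(\omega t)
\big[\Tr(\cJ e^{\cL t}\cJ\rho)-(I/e)^2\big].
\end{equation}
By Eq.~(\ref{split}) the bracket equals $\lambda^2C(t)+\lambda h(t)$, where
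$h(t)=\Tr(S_z\,e^{\cL t}\cL_t\rho)$.

The function $h$ can be measured. A small modulation of the bias multiplies both
$\hat\Gamma$ and $\cL_t$ by $1+\delta V(t)/V$. First order perturbation theory
then gives the admittance $Y$ \cite{field},
\begin{equation}
VY(\omega)=I+e\lambda\int_0^\infty\! dt\,e^{i\omega t}h(t).
\end{equation}
Eliminating $h$, we obtain
\begin{equation}
S_I(\omega)=2eI+2e^2\lambda^2\chi(\omega)+4e\,[V\operatorname{Re}Y(\omega)-I].
\label{identity}
\end{equation}
This holds for every $S$, every generator (\ref{model}), and all orders in
$t_1/t_0$. Noise and admittance together determine $\chi(\omega)$ with no model
of the environment. The last term vanishes for a spin coupled only to the
current, since then $\cL_t\rho=0$. Trading a noise correlation for a response is
an idea known from classical stochastic dynamics \cite{Harada}.

The signal to noise ratio of Ref.~\cite{NCB} is the ratio of the second term in
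Eq.~(\ref{identity}) to the first,
\begin{equation}
R(\omega)=\zeta\,p^2\gamma\,\chi(\omega),\qquad \zeta=(2-g)^2\,e\Gamma/I .
\label{Rdef}
\end{equation}
Since $\hat\Gamma>0$, the factor $\zeta$ lies between positive limits that do not
depend on the environment. It tends to $4$ in the usual situation $|g|S\ll1$. We
define $R_{\max}$ as the supremum of $R(\omega)$ over $\omega$, $\cL_0$ and the
$K_a$, at fixed $S$, $p$, $g$ and $r$.

\section{The origin of a minimal spin flip rate}
\label{flip}

A Hamiltonian may select any basis of spin states, so we need a lower bound on
the backaction that holds in every basis. Let
\begin{equation}
d=2S+1,\qquad \beta_n=\tfrac12\,n(d-n).
\end{equation}
The number $\beta_n$ is the sum of the $n$ largest eigenvalues of $S_z$.

Let $P$ be an orthogonal projector of rank $n$, and $Q=1-P$. Summed over a basis
of its range, the rate of escape from $P$ due to tunneling is
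$F(P)=\Tr(P\cL_t^\dagger Q)\ge0$. In the Hilbert--Schmidt norm,
$\|QS_+P\|^2-\|QS_-P\|^2=\Tr(P[S_-,S_+])=-2\Tr(PS_z)$. Therefore
\begin{equation}
F(P)=\gamma\,[B(P)-p\Tr(PS_z)],\qquad
B(P)=\sum_{i=x,y,z}\|QS_iP\|^2 .
\label{F}
\end{equation}
We claim that
\begin{equation}
B(P)\ge\beta_n,\qquad\text{and hence}\qquad F(P)\ge(1-p)\gamma\beta_n .
\label{iso}
\end{equation}
Both are equalities when $P$ projects on the $n$ highest eigenstates of $S_z$.

To prove the claim, restore the spin of the tunneling electron. The operator
$\Pi=(S+1+\bS\cdot\bsig)/d$ is the projector on total spin $S+\frac12$. The
eigenvalues $x_a$ of $X=P\Pi P$ thus lie in $[0,1]$. Using $\Tr\sigma_i=0$,
$\Tr\sigma_i\sigma_j=2\delta_{ij}$ and $X-X^2=P\Pi Q\Pi P$, we get
\begin{equation}
\sum_ax_a=\frac{2n(S+1)}{d}=n+\frac nd,\qquad
\sum_ax_a(1-x_a)=\frac{2B(P)}{d^2}.
\end{equation}
These sums are the mean and the variance of the number $Z$ of heads among
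independent coins with biases $x_a$. Since $Z$ is an integer, $(Z-n)^2\ge Z-n$.
Its variance is therefore at least $n/d-(n/d)^2$, which is Eq.~(\ref{iso}).

Eq.~(\ref{iso}) is a quantum counterpart of the statement that polar caps have
the shortest boundary on a sphere. Related extremal properties are known for the
Husimi functions of spin states \cite{LS}. The use of a nearly idempotent matrix
built from $\bsig$ resembles the construction of the Bott index \cite{HL}.

\section{Backaction limit on the relaxation time}
\label{back}

Let a Hermitian observable evolve by $\dot A=\cL^\dagger A$. We follow partial
sums of its ordered eigenvalues, a method used for density matrices in optimal
cooling and for Gaussian channels \cite{eig}. Let the eigenvalues be
$a_1\ge\dots\ge a_d$, with gaps $\Delta_n=a_n-a_{n+1}$ and $\Delta_d=0$. Let $P_n$
project on the first $n$ vectors of an eigenbasis, so that
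$A=a_d+\sum_l\Delta_lP_l$.

The sum $\Phi_n=a_1+\dots+a_n$ is Lipschitz in time. It obeys
$\Phi_n(t')\ge\Tr[P_n(t)A(t')]$, with equality at $t'=t$. Hence, for almost all
$t$ and even at degeneracies,
\begin{equation}
\dot\Phi_n=\Tr(P_n\cL^\dagger A)=\sum_l\Delta_l\Tr(P_n\cL^\dagger P_l).
\end{equation}
Every Lindblad generator satisfies $\cL^\dagger1=0$, and
$\Tr(E\cL^\dagger E')\ge0$ for mutually orthogonal projectors $E,E'$. We apply
these two facts to each part of Eq.~(\ref{model}).

(i) For $l\ge n$ the trace is $-\Tr[P_n\cL^\dagger(1-P_l)]\le0$. We keep only the
tunneling term with $l=n$, which is $-F(P_n)$.

(ii) For $l<n$, replacing $P_n$ by $1$ can only increase the trace. The
contribution of $\cL_t+\cL_0$ is thus at most $\Tr[P_l(\cL_t+\cL_0)(1)]$. Since
$\cL_t(1)=2p\gamma S_z$, this is at most $2p\gamma\beta_l$.

(iii) For $l<n$ and the operators $K_a$, split $P_n=P_l+(P_n-P_l)$. The first
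piece is nonpositive by (i). The second gives
$\sum_a\Tr[(P_n-P_l)K_a^\dagger P_lK_a]\le\kappa(n-l)$.

Collecting the terms, we have for $1\le n\le d$
\begin{equation}
\dot\Phi_n\le-F(P_n)\Delta_n+\sum_{l<n}\big[\kappa(n-l)+2p\gamma\beta_l\big]\Delta_l .
\label{cut}
\end{equation}
The Hamiltonian has dropped out, and the environment enters only through
$\kappa$.

\emph{Partially polarized tip.} Let $p<1$ and $k=\lceil S\rceil$. The positive
terms in Eq.~(\ref{cut}) involve only gaps above the $n$th. We can therefore work
inward from both ends of the spectrum and stop in the middle. For $1\le n\le k$
define
\begin{equation}
\Psi_n=\sum_{j\le n}(a_j-a_{d+1-j}),\qquad D_n=\Delta_n+\Delta_{d-n}.
\end{equation}
Both are nonnegative, and $\Psi_1=a_1-a_d$ is the spread of $A$. Introduce the
$k\times k$ matrices
\begin{equation}
M_{nl}=\eta_l\min(n,l),\qquad
N_{nl}=\begin{cases}
(1-p)\gamma\beta_n,&l=n,\\
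-\kappa(n-l)-2p\gamma\beta_l,&l<n,\\
0,&l>n.
\end{cases}
\end{equation}
All $\eta_l$ equal $1$, except that $\eta_k=\frac12$ for half-integer $S$, where
$D_k$ counts the central gap twice. Then $\Psi=MD$. Adding Eq.~(\ref{cut}) for
$A$ and for $-A$, and using Eq.~(\ref{iso}), gives componentwise
\begin{equation}
\dot\Psi\le-ND .
\label{vec}
\end{equation}

Forward substitution shows that $N^{-1}$ has nonnegative entries. The matrix
$G=MN^{-1}$ thus has positive entries. It defines two times,
\begin{equation}
T_S=\text{largest eigenvalue of }G,\qquad
\Theta_S=\frac1S\sum_{l=1}^kG_{1l}\,\beta_l .
\label{times}
\end{equation}
By the Perron--Frobenius theorem there is a positive row vector $w$ with
$wG=T_Sw$, that is, $wM=T_S\,wN$. Eq.~(\ref{vec}) then gives
$w\dot\Psi\le-w\Psi/T_S$. Every observable therefore approaches a multiple of the
identity at least as fast as $\exp(-t/T_S)$. This step uses only the
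instantaneous form of $\cL$, so it also holds for a driven spin.

Next take $A(0)=S_z$, for which $\Psi_n(0)=2\beta_n$. Integrating
Eq.~(\ref{vec}) gives $N\int_0^\infty D\,dt\le2\beta$. Multiplying by $G$, we get
$\int_0^\infty\Psi_1dt\le2S\Theta_S$. In any state the standard deviations of
$A(t)$ and $S_z$ are at most $\Psi_1/2$ and $S$. The Cauchy--Schwarz inequality
gives $|C(t)|\le S\Psi_1(t)/2$. We conclude that
\begin{equation}
T^*\le T_S,\qquad \chi(\omega)\le2S^2\Theta_S\quad\text{for all }\omega .
\label{central}
\end{equation}
These inequalities are the main result of this work. They hold for every
generator (\ref{model}) with $p<1$.

The entries of $N^{-1}$ are polynomials in $\kappa$. Only $(N^{-1})_{k1}$ has
degree $k-1$, and its leading term is
$\kappa^{k-1}/[(1-p)^k\gamma^k\beta_1\cdots\beta_k]$. At large $r$ the first
column of $G$ dominates, and both times approach $G_{11}$ (recall that
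$\beta_1=S$). For integer and half-integer spin alike,
$\beta_1\cdots\beta_k/\eta_k=(2k)!/2^k$. Hence
\begin{equation}
T_S\simeq\Theta_S\simeq\frac{\tau_k}{(1-p)^k},\qquad
\tau_k=\frac{2^k}{(2k)!}\,\frac{\kappa^{k-1}}{\gamma^k}\qquad(r\to\infty).
\label{asym}
\end{equation}

\emph{Fully polarized tip.} At $p=1$ the current cannot move the spin out of the
state $S_z=S$, and the bound on $F$ in Eq.~(\ref{iso}) is empty. However,
$F(P)=0$ requires the range of $P$ to be invariant under $S_+$. For $P\ne0$ the
range then contains that state, which cannot be true of two orthogonal subspaces.
By compactness there is a constant $0<f\le1$, depending only on $S$, with
\begin{equation}
F(P)+F(P')\ge f\gamma
\label{pair}
\end{equation}
for all mutually orthogonal nonzero projectors $P,P'$ and all $0\le p\le1$.

Shift and scale $A(0)$ so that $a_1=1$ and $a_d=0$. Under the evolution $a_1$
never increases and $a_d$ never decreases. Define the nonnegative quantities
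\begin{equation}
u_n=\sum_{j\le n}(1-a_j),\qquad v_n=\sum_{j>d-n}a_j .
\end{equation}
We have $\sum_{l<n}\Delta_l\le u_n$ and, for $n<d$, $\Delta_n\ge u_{n+1}-2u_n$.
Also $F/\gamma$ is bounded. Eq.~(\ref{cut}), applied to $A$ and to $1-A$,
therefore yields
\begin{equation}
\dot u_n\ge F(P_n)u_{n+1}-\Lambda u_n,\qquad
\dot v_n\ge F(P'_n)v_{n+1}-\Lambda v_n .
\label{uv}
\end{equation}
Here $P_n'=1-P_{d-n}$, and $\Lambda=c(\kappa+\gamma)$ with $c\ge1$ depending only
on $S$. The terms with $F$ are absent for $n=d$.

Suppose that at some moment $u_i,v_j\ge b$, where $i,j\ge2$ and $i+j\le d+2$. A
time $s$ later both are still at least $b\exp(-\Lambda s)$. The projectors
$P_{i-1}$ and $P'_{j-1}$ are orthogonal, so Eqs.~(\ref{pair}) and (\ref{uv}) give
\begin{equation}
\frac{d}{ds}\big[\exp(\Lambda s)(u_{i-1}+v_{j-1})\big]\ge f\gamma b .
\end{equation}
Put $\epsilon=f\gamma/(6\Lambda)$. At $s=1/\Lambda$, at least one of $u_{i-1}$ and
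$v_{j-1}$ is at least $\epsilon b$, and so are both $u_i$ and $v_j$. We have
lowered one index at the price of a factor $\epsilon$.

At $t=0$ choose $i$ with $a_{i-1}\ge\frac12\ge a_i$, and set $j=d+2-i$. We may
then start with $b=\frac12$. After at most $(i-2)+(j-2)+1=2S$ steps one index
reaches $1$. The spread $1-u_1-v_1$ is then at most $1-\epsilon^{2S}/2$. Repeating
the argument, the spread of any observable shrinks by this factor in each
interval $2S/\Lambda$. Its decay time, and its time integral divided by its
initial value, are thus at most $4S/(\Lambda\epsilon^{2S})$. As before, it
follows that
\begin{equation}
T^*\le c'\,\frac{(1+r)^{2S-1}}{\gamma},\qquad
\chi(\omega)\le2S^2c'\,\frac{(1+r)^{2S-1}}{\gamma}
\label{full}
\end{equation}
for all $p\le1$, with $c'$ depending only on $S$.

\section{The largest signal to noise ratio}
\label{SN}

We now show that Eqs.~(\ref{central}) and (\ref{full}) are sharp. Let $|m\rangle$
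denote the eigenstates of $S_z$.

\emph{An optimal environment.} Begin with $p=0$ and $\cL_0=0$. Let the
environment return the spin to the nearer pole. Its jump operators are
$\sqrt\kappa\,|S\operatorname{sgn}m\rangle\langle m|$ for $m\ne0$, together with
$\sqrt{\kappa/2}\,|{\pm S}\rangle\langle0|$ if $S$ is an integer. Odd functions of
$S_z$ remain odd functions of $S_z$. Label their values $a_j$ in order of
decreasing $m$. For $n\le k$ the equation of motion gives
\begin{equation}
\dot\Phi_n=-\gamma\beta_n\Delta_n+\kappa\sum_{j\le n}(a_1-a_j)
=-\gamma\beta_n\Delta_n+\kappa\sum_{l<n}(n-l)\Delta_l .
\end{equation}
Thus Eq.~(\ref{vec}) becomes the equality $\dot\Psi=-G^{-1}\Psi$, and
\begin{equation}
\max T^*=T_S\qquad(p=0,\ \text{all }S,\ \text{all }\kappa).
\label{exact}
\end{equation}
For example, $T_{3/2}=[\,7+r+\sqrt{(7+r)^2-24}\,]/(12\gamma)$.

In the same environment, $\int_0^\infty e^{\cL^\dagger t}S_z\,dt=\bar a(S_z)$ is
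odd and has gaps $y=N^{-1}\beta$. They obey
$\gamma y_n=1+\kappa\sum_{l<n}(n-l)y_l/\beta_n$. Since $(n-l)/\beta_n$ increases
with $n$, the gaps do not decrease toward the center of the spectrum. As
$\bar a(S)=S\Theta_S$, it follows that $m\,\bar a(m)\ge\Theta_Sm^2$. The steady
state value of $\langle S_z^2\rangle$ is fixed by
$\cL^\dagger S_z^2=\gamma[S(S+1)-3S_z^2]+\kappa(S^2-S_z^2)$. We obtain
\begin{equation}
\chi(0)=2\langle S_z\,\bar a(S_z)\rangle\ge2S^2\Theta_S\,\frac{r+1+1/S}{r+3}.
\label{lower}
\end{equation}
At $p=0$ the bound on $\chi$ is therefore within a factor of $3$ of the optimum
for all $S$ and $\kappa$, and is asymptotically exact at large $r$.

For $p>0$, let the environment also supply the jump operator
$\sqrt{p\gamma}\,S_-$, and take $\cL_0=p\gamma\cD[S_z]$. These terms turn $\cL_t$
into its unpolarized form with $\gamma\to(1+p)\gamma$. They leave a rate
$\kappa-2p\gamma\beta_k$ for the return to the poles. Combining
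Eqs.~(\ref{central}), (\ref{asym}) and (\ref{lower}), we find for $p<1$ and
$r\to\infty$
\begin{equation}
\frac{1-o(1)}{(1+p)^k}\le\frac{\sup\chi}{2S^2\tau_k}\le\frac{1+o(1)}{(1-p)^k}.
\label{bracket}
\end{equation}
By Eq.~(\ref{exact}), the same limits hold for $\sup T^*/\tau_k$. With
Eq.~(\ref{Rdef}) this proves the first line of Eq.~(\ref{law}). For large $r$ and
weak polarization it also gives the coefficient,
\begin{equation}
R_{\max}\simeq8p^2S^2\,\frac{2^k}{(2k)!}\Big(\frac\kappa\gamma\Big)^{k-1}
\qquad(kp\ll1,\ |g|S\ll1).
\end{equation}
At larger $p$ we have determined the coefficient only to within the limits of
Eq.~(\ref{bracket}).

\emph{An easy axis atom at zero field.} The exponent does not need an engineered
bath. Suppose the environment changes $m$ only by $\pm1$, and number the links
between adjacent levels from the top. Tunneling crosses link $n$ upward at rate
$(1+p)\gamma\beta_n$ and downward at rate $(1-p)\gamma\beta_n$. Let $\pi_m$ be the
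steady populations and $\phi_n$ the one-way flux through link $n$. Then
\cite{Garanin}
\begin{equation}
\chi(0)=2\sum_{n=1}^{2S}\frac{s_n^2}{\phi_n},\qquad
s_n=\sum_{m>S-n}\pi_m\,(m-\langle S_z\rangle).
\label{chain}
\end{equation}

Take a Hamiltonian proportional to $-S_z^2$ and exchange coupling to a substrate
at zero temperature. The substrate drives only the downhill steps
$|m|\to|m|+1$, at rates that are fixed fractions of $\kappa$. For $p<1$, balancing
the flux on each link shows that $\pi_{\pm S}$ have nonzero limits as
$r\to\infty$. A level $l$ steps from the nearer pole has population of order
$r^{-l}$. Thus $s_k\asymp1$ and $\phi_k\asymp\gamma r^{1-k}$, so $\chi(0)$ attains
the optimal order $r^{k-1}/\gamma$.

\emph{Full polarization.} At $p=1$ tunneling only raises $m$. Let the environment
lower $m$ at rate $\gamma r^{1-2S}$ across the top link and at rate $\kappa$
across every other link. Then $\pi_{-S+l}\asymp r^{-l}$ for $l\le2S-1$, while
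$\pi_S\asymp1$. Hence $s_1\asymp1$ and $\phi_1\asymp\gamma r^{1-2S}$, and
$\chi(0)$ is at least of order $r^{2S-1}/\gamma$. Together with
Eq.~(\ref{full}), this proves the second line of Eq.~(\ref{law}).

The two exponents have a simple meaning. A cold environment undoes single flips,
so its rate does not add to $\gamma$. The spin forgets its orientation only after
$\lceil S\rceil$ flips in quick succession. A fully polarized current flips in one
direction only, and the whole ladder of $2S$ steps can then serve as a single
barrier.

\emph{The total excess noise.} Keeping the admittance term of
Eq.~(\ref{identity}) does not change these growth laws. The operator $\cL_t\rho$
is traceless, with trace norm at most $2\gamma S(S+2)$. Hence
$|h(t)|\le\gamma S(S+2)\Psi_1(t)$. Our upper bounds on $R$ thus apply to
$|S_I-2eI|/(2eI)$ after multiplication by $1+2(S+2)\gamma/|\lambda|$, a factor
that tends to $1$ for $|g|S\ll p$. In the examples above, the admittance term at
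$\omega=0$ stays bounded relative to the shot noise as $r$ grows \cite{bounded}.

\emph{Typical values.} For $|g|S\ll1$, Eqs.~(\ref{Rdef}) and (\ref{central}) give,
at every frequency,
\begin{equation}
R_{S=1}\le\frac{8p^2}{1-p},\qquad
R_{S=3/2}\le\frac{3p^2(r+6-3p)}{(1-p)^2},\qquad
R_{S=2}\le\frac{16p^2(r+6-2p)}{3(1-p)^2}.
\end{equation}
For $S=1/2$ the torque in Eq.~(\ref{F}) cancels between $P$ and $1-P$.
Eq.~(\ref{cut}) then gives $\dot\Psi_1\le-\gamma\Psi_1$, so $R\le2p^2$ for all
$p$. This confirms the estimate of Ref.~\cite{NCB} for the spin used in its
numerical example.

For the easy axis atom with $S=3/2$ and downhill rate $\kappa\gg\gamma$, we have
$\pi_{\pm3/2}\simeq(1\pm p)^2/[2(1+p^2)]$, $s_2\simeq3\pi_{3/2}\pi_{-3/2}$ and
$\phi_2\simeq3(1-p)^2\pi_{3/2}\,\gamma/r$. Eq.~(\ref{chain}) gives
\begin{equation}
R(0)\simeq\frac{3p^2(1-p^2)^2}{(1+p^2)^3}\,\frac\kappa\gamma ,
\end{equation}
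which meets the upper bound at small $p$. Take $\gamma=5\times10^6\,{\rm s}^{-1}$,
the value estimated in Ref.~\cite{NCB} for a current of $1$~nA, and for
illustration $\kappa=5\times10^9\,{\rm s}^{-1}$ and $p=0.3$. If thermal spin flips
are negligible, $R(0)\approx170$. Because $\gamma$ is proportional to the current,
this ratio improves as $1/I$ when the tip is retracted. By Eq.~(\ref{law}), with a
partially polarized tip no spin Hamiltonian or Markovian environment of bounded
rate allows growth faster than $I^{1-\lceil S\rceil}$.

\begin{thebibliography}{99}
\bibitem{field} Here $\cL_0$ and the $K_a$ are held fixed. A bias dependent field
along $z$, such as the exchange field of the tip, adds a source proportional to
$[S_z,\rho]$. This vanishes when the system is axially symmetric. Otherwise $Y$
means the response with that modulation compensated. None of our bounds relies on
identifying $h$ with an admittance.
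\bibitem{bounded} At fixed environment,
$\int_0^\infty h\,dt=\gamma\,\partial_\gamma\langle S_z\rangle$. In each example
the populations obey a classical master equation whose rates are affine in
$\gamma$ with nonnegative coefficients. By the matrix-tree theorem the
unnormalized $\pi_m$ are polynomials in $\gamma$ of degree at most $2S$, with
nonnegative coefficients. Hence $|\gamma\,\partial_\gamma\ln\pi_m|\le2S$ and
$|\int_0^\infty h\,dt|\le2S^2$.
\end{thebibliography}

\end{document}
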